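\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bT}{{\mathbf T}}

\begin{document}

\title[Full Bi-free $S$- and $T$-Transforms]{Full Bi-free $S$- and $T$-Transforms \\ for Two-Faced Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Voiculescu's partial bi-free $S$- and $T$-transforms from two-bands moments to all joint moments. The full transforms are power series in two commuting variables and one idempotent. They are multiplicative, and we determine their ranges. In subordination form the product formulas need no assumption on the means. For moments with at most $n$ bands we obtain partial transforms which are $(n-1)\times(n-1)$ matrices, and this size is optimal.
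\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Two bi-free two-faced pairs $(a_1,b_1)$, $(a_2,b_2)$ (\cite{V1}) give rise to the pairs $(a_1a_2,b_1b_2)$ and $(a_1+a_2,b_1b_2)$. The resulting operations on distributions are denoted $\boxtimes\boxtimes$ and $\boxplus\boxtimes$. In \cite{V3} Voiculescu found transforms $S_{a,b}(z,w)$ and $T_{a,b}(z,w)$ which are multiplicative for these operations. They are called partial because they involve only the two-bands moments $\varphi(a^pb^q)$. Unless the faces commute, they leave a moment such as $\varphi(aba)$ undetermined.

Skoufranis gave combinatorial proofs \cite{S1} and operator-valued versions \cite{S2}. Huang and Wang \cite{HW} developed the analytic theory for commuting unitaries and found a transform for the opposite product $(a_1a_2,b_2b_1)$, see also \cite{S3}. Gao \cite{G} put the $S$-transform formula into subordination form, assuming non-zero means. All these results concern two bands. General moments can be written as sums over bi-non-crossing partitions (\cite{CNS}), but to our knowledge no explicit multiplicative transform for them has been given.

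Here we remove the restriction on the number of bands, for scalar-valued pairs. It suffices to adjoin to the commuting variables $z,w$ one idempotent, with respect to which $z$ is upper and $w$ is lower triangular. This produces an algebra $\D$ of power series and a transform $\bS_{a,b}\in\D$ such that
\[
\bS_{a_1a_2,b_1b_2}=\bS_{a_1,b_1}\bS_{a_2,b_2}.
\]
Together with $S_a$ and $S_b$, it is an isomorphism from the $\boxtimes\boxtimes$-monoid of all distributions with non-zero means onto $\C[[z]]^\times\times\C[[w]]^\times\times\D$. Setting the idempotent equal to $1$ gives back the theorem of \cite{V3}. There is a parallel result for $\boxplus\boxtimes$, and both formulas have subordination forms valid for arbitrary means. Representations of $\D$ then give partial transforms for $n$ bands, of the least possible matrix size.

Several ideas come from earlier work. Reading the left variables forwards and the right variables backwards is due to \cite{MN} and \cite{CNS}, and our free model is close to the alternating moment condition of \cite{C}. Triangular $2\times2$ matrices were applied to bi-free convolution in \cite{BBGS} and \cite{G}. The closest precedent for a non-commutative product formula is \cite{S2}, where operator-valued partial transforms compose as linear maps of a third variable. Like \cite{V3}, we use Haagerup's expansion in centered resolvents \cite{H}. Viewing a multivariable $S$-transform as a faithful representation was proposed, for free tuples, in \cite{FM}.

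Section~1 contains the preliminaries, including the algebra $\D$. The full $S$- and $T$-transforms are the subject of sections~2 and 3, and the $n$-bands transforms that of section~4. Section~5 discusses convergence, commuting faces, the opposite product and $*$-distributions of unitaries.

\section{Preliminaries}

\subsection{Bi-freeness.}\label{sec1.1}
Throughout, $\A$ is a unital algebra over $\C$ and $\varphi$ is a linear functional with $\varphi(1)=1$. Bi-freeness of $(a_1,b_1)$ and $(a_2,b_2)$ will be used through the following theorem.

Let $y_1,\dots,y_N$ be chosen among the left variables $a_1,a_2$ and the right variables $b_1,b_2$. Let $\prec$ be the order on $\{1,\dots,N\}$ which lists the left positions increasingly and then the right positions decreasingly. Define the cumulants $\kappa_V$, $\emptyset\ne V\subset\{1,\dots,N\}$, recursively by
\[
\varphi\Big(\prod_{i\in V}y_i\Big)=\sum_{\pi\in NC(V,\prec)}\ \prod_{B\in\pi}\kappa_B .
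\]
The product of the $y_i$ is in the natural order, and $\pi$ runs over the partitions of $V$ which are non-crossing for $\prec$. If the pairs are bi-free, then $\kappa_V=0$ whenever both pairs occur in $V$ (\cite{CNS}, Theorem~4.3.1). For left variables only, this is the vanishing of mixed free cumulants (\cite{NS}, Theorem~11.16).

\subsection{Notations.}
Series are formal unless we say otherwise. Put
\[
h_a(z)=\varphi((1-za)^{-1}),\qquad m_a(z)=\frac{h_a(z)-1}{z},\qquad \beta_a(z)=\frac{m_a(z)}{h_a(z)},
\]
so that $1/h_a(z)=1-z\beta_a(z)$. If $\varphi(a)\ne0$, then $\X_a$ is the compositional inverse of $h_a-1$ and $S_a(z)=\frac{1+z}{z}\X_a(z)$. The compositional inverse of $zh_a(z)$ is $\Y_a(z)=z/(1+zR_a(z))$, where $R_a$ is the $R$-transform.

For a word $\alpha$ in the letters $l,r$, let $\alpha(a,b)$ be the result of substituting $a$ for $l$ and $b$ for $r$. The distribution of $(a,b)$ is the family of all moments $\varphi(\alpha(a,b))$. For non-empty words these may be arbitrary complex numbers. The \emph{bands} of $\alpha$ are its maximal runs of equal letters (\cite{V2}), and $\alpha$ is \emph{mixed} if it has at least two bands.

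\subsection{The algebra $\D$.}
A triple $(z,w,e)$ in a unital algebra is \emph{admissible} if, with $f=1-e$,
\[
zw=wz,\qquad e^2=e,\qquad fze=0,\qquad ewf=0 .
\]
The universal algebra generated by an admissible triple $(Z,W,e)$ is graded by the total degree in $Z,W$. Its completion for this grading is $\D$.

A series $D\in\D$ has a value $D(z,w,e)$ at any admissible triple in which $z,w$ are nilpotent or are series without constant term, and evaluation is a homomorphism. For instance, if $g,g'$ are series without constant term, then $(g(Z),g'(W),e)$ is admissible. The value there is written $D(g(Z),g'(W))$. This substitution is an automorphism of $\D$ when $g,g'$ have compositional inverses.

To each mixed word $\alpha$ we attach an element $[\alpha]$ of degree $|\alpha|-2$ by the rules
\begin{equation}\label{basis}
\begin{aligned}
{[lr^q]}&=eW^{q-1}, & [rl^p]&=fZ^{p-1} &&(p,q\ge1),\\
[l\alpha]&=eZ[\alpha], & [r\alpha]&=fW[\alpha] &&(\alpha\text{ mixed}).
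\end{aligned}
\end{equation}

Mixed words also provide admissible triples. Let $\chi$ be a mixed word, and let $I$ and $J$ be the sets of positions of $l$ and of $r$ in $\chi$. Let $t\in M_I(\C)$ and $s\in M_J(\C)$ be strictly upper triangular. Let $e_\chi\in M_I(\C)\otimes M_J(\C)$ be the diagonal projection onto the indices $(p,q)$ with $p<q$. This inequality survives decreasing $p$ or increasing $q$, so $(t\otimes1,1\otimes s,e_\chi)$ is admissible. The value of $D$ at this triple is written $D(t,s)$.

\begin{lemma}\label{lem1.1}
\begin{itemize}
\item[a)] The entry of $[\alpha](t,s)$ in row $(p,q)$ and column $(p',q')$ is
\[
\sum t_{p_1p_2}\cdots t_{p_{i-1}p_i}\,s_{q_1q_2}\cdots s_{q_{j-1}q_j},
\]
summed over the pairs of chains $p=p_1<\dots<p_i=p'$ in $I$ and $q=q_1<\dots<q_j=q'$ in $J$ on whose union $\chi$ spells $\alpha$.
\item[b)] Every $D\in\D$ has a unique expansion $\sum_\alpha d_\alpha[\alpha]$ over the mixed words. If $D(t,s)=0$ for all $\chi,t,s$, then $D=0$.
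\item[c)] If $ZD=0$, then $D=0$.
\end{itemize}
\end{lemma}

\begin{proof}
a) A pair of chains spells $lr^n$ exactly when $i=1$, $j=n$ and $p<q$. For mixed $\alpha$, it spells $l\alpha$ exactly when $p<q$ and it spells $\alpha$ after $p_1$ is removed. The same holds with the faces exchanged. The assertion follows from \eqref{basis} by induction.

b) The span of the $[\alpha]$ contains $1=[lr]+[rl]$ and is stable under left multiplication by $e$, $eZ$ and $fW$. The element $fZ=fZf$ annihilates $[\alpha]$ if $\alpha$ begins with $l$, while
\[
fZ[rl^p]=[rl^{p+1}],\qquad fZ[r\alpha]=fZW[\alpha]=fW\cdot Z[\alpha].
\]
By induction on the length of words, the span is stable under left multiplication by $Z$. By symmetry the same is true of $W$. Hence the $[\alpha]$ span every homogeneous component of $\D$.

Now let $t,s$ have $1$'s just above the diagonal and $0$'s elsewhere. By a), the entry of $[\alpha](t,s)$ in row $(\min I,\min J)$ and column $(\max I,\max J)$ is $\delta_{\alpha,\chi}$. So this corner entry of $D(t,s)$ is $d_\chi$, which proves the remaining assertions.

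c) We have $eZD=\sum d_\alpha[l\alpha]$.
\end{proof}

\subsection{Moment series.}
By Lemma~\ref{lem1.1}, the mixed moments of $(a,b)$ are encoded by
\[
\Psi_{a,b}=\sum_{\alpha\text{ mixed}}\varphi(\alpha(a,b))[\alpha]\in\D .
\]
Letting $\D$ commute with $\A$ and summing the geometric series in \eqref{basis}, we get
\begin{equation}\label{res}
\Psi_{a,b}=\varphi\Big((1-eZa-fWb)^{-1}\big(e\,ab(1-Wb)^{-1}+f\,ba(1-Za)^{-1}\big)\Big).
\end{equation}
We shall use the four series
\begin{gather*}
H^{00}_{a,b}=h_a(Z)+h_b(W)-1+ZW\Psi_{a,b},\qquad H^{11}_{a,b}=\Psi_{a,b},\\
H^{10}_{a,b}=m_a(Z)+W\Psi_{a,b},\qquad H^{01}_{a,b}=m_b(W)+Z\Psi_{a,b}.
\end{gather*}
For scalar variables they reduce to two-bands series:
\[
H^{ij}_{a,b}(z,w,1)=\varphi\big(a^i(1-za)^{-1}b^j(1-wb)^{-1}\big).
\]
Finally, if $E\in\D$ has constant term $1$, then for $P,Q\in\D$
\begin{equation}\label{inv}
Q=P(E+ZWP)^{-1}\iff P=(1-QZW)^{-1}QE,
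\end{equation}
since both equalities say that $P=QE+QZWP$. Thus $P\mapsto Q$ is a bijection of $\D$.

\section{The full bi-free $S$-transform $\bS_{a,b}$ of a two-faced pair}

\subsection{}
The transform is a quotient of two moment series, followed by a change of variables.

\begin{definition}
For a two-faced pair $(a,b)$ in $(\A,\varphi)$ let $\Phi_{a,b}=H^{11}_{a,b}(H^{00}_{a,b})^{-1}$. If $\varphi(a)\ne0$ and $\varphi(b)\ne0$, the \emph{full bi-free $S$-transform} of $(a,b)$ is
\[
\bS_{a,b}=\Phi_{a,b}(\X_a(Z),\X_b(W))\in\D .
\]
\end{definition}

At $e=1$ this is the partial transform of \cite{V3} divided by the marginal transforms. Indeed, with $H=H^{00}_{a,b}(\X_a(z),\X_b(w),1)$,
\[
\bS_{a,b}(z,w,1)=\frac{1}{\X_a(z)\X_b(w)}\left(1-\frac{1+z+w}{H}\right)=\frac{S_{a,b}(z,w)}{S_a(z)S_b(w)} .
\]
So the next theorem contains Theorem~2.1 of \cite{V3}.

\begin{theorem}\label{thmS}
\begin{itemize}
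\item[a)] If $(a_1,b_1)$ and $(a_2,b_2)$ are bi-free and the four variables have non-zero means, then
\[
\bS_{a_1a_2,b_1b_2}=\bS_{a_1,b_1}\bS_{a_2,b_2}.
\]
\item[b)] The map $\mu_{a,b}\mapsto(S_a,S_b,\bS_{a,b})$ is a bijection from the distributions with non-zero means onto $\C[[z]]^\times\times\C[[w]]^\times\times\D$. It carries $\boxtimes\boxtimes$ to componentwise multiplication.
\end{itemize}
\end{theorem}

We shall deduce this from a formula in which the means are unrestricted. Let $\omega_1,\omega_2\in z\C[[z]]$ be the solution, unique by recursion on the coefficients, of
\begin{equation}\label{sub}
\omega_1=z\beta_{a_2}(\omega_2),\qquad \omega_2=z\beta_{a_1}(\omega_1).
\end{equation}
These are the subordination series of free multiplicative convolution (\cite{B}, \cite{BB}). Define $\omega'_1,\omega'_2$ in the same way from $b_1,b_2$.

\begin{theorem}\label{thmPhi}
For arbitrary bi-free pairs $(a_1,b_1)$ and $(a_2,b_2)$,
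\[
\Phi_{a_1a_2,b_1b_2}=\Phi_{a_1,b_1}(\omega_1(Z),\omega'_1(W))\,\Phi_{a_2,b_2}(\omega_2(Z),\omega'_2(W)).
\]
\end{theorem}

By \eqref{inv}, $\Phi_{a,b}$ and the marginals determine $\Psi_{a,b}$. Hence this formula computes every moment of $(a_1a_2,b_1b_2)$, also when some means vanish.

\subsection{}\label{sec2.2}
Fix bi-free pairs $(a_1,b_1)$, $(a_2,b_2)$, a mixed word $\chi$ of length $N$, and $I,J,t,s$ as in Lemma~\ref{lem1.1}. We first replace bi-freeness by freeness.

Let $c_{k,j}=a_k$ if $j\in I$ and $c_{k,j}=b_k$ if $j\in J$. On the commutative algebra $\F_k=\C[x_{k,1},\dots,x_{k,N}]$ define
\[
\tau_k(x_{k,1}^{n_1}\cdots x_{k,N}^{n_N})=\varphi(c_{k,1}^{n_1}\cdots c_{k,N}^{n_N}).
\]
Let $(\F,\tau)=(\F_1,\tau_1)*(\F_2,\tau_2)$ be the free product. Let $v\mapsto\tilde v$ be the linear anti-automorphism of $\F$ which fixes $\F_1$ and $\F_2$ pointwise, and put $\langle u,v\rangle=\tau(u\tilde v)$.

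For $F\in M_I(\F)$ and $F'\in M_J(\F)$ define $\langle F,F'\rangle\in M_I(\C)\otimes M_J(\C)$ by
\[
\langle F,F'\rangle_{(p,q),(p',q')}=\langle F_{pp'},F'_{qq'}\rangle .
\]
We apply $\tau$ to matrices entrywise, and we put
\[
X_k=\operatorname{diag}(x_{k,p})_{p\in I},\qquad Y_k=\operatorname{diag}(x_{k,q})_{q\in J}.
\]

\begin{lemma}\label{lem2.1}
Let $P,Q$ be non-commutative polynomials in two variables. Put $a=P(a_1,a_2)$, $b=Q(b_1,b_2)$, $X=P(X_1,X_2)$ and $Y=Q(Y_1,Y_2)$. Then for $i,j\in\{0,1\}$
\[
H^{ij}_{a,b}(t,s)=\langle X^i(1-tX)^{-1},\,Y^j(1-sY)^{-1}\rangle .
\]
\end{lemma}

\begin{proof}
We claim that for any polynomials $P_1,\dots,P_N$
\begin{equation}\label{unfold}
\varphi\Big(\prod_{j=1}^NP_j(c_{1,j},c_{2,j})\Big)=\Big\langle\prod_{j\in I}P_j(x_{1,j},x_{2,j}),\ \prod_{j\in J}P_j(x_{1,j},x_{2,j})\Big\rangle,
\end{equation}
all products being in increasing order. We may assume that the $P_j$ are monomials. The left side is then a moment as in \ref{sec1.1}. The right side is $\tau$ of the product of the corresponding generators, arranged in the order $\prec$.

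On a set $V$ of positions belonging to a single pair, the two kinds of moments agree, by the definition of $\tau_k$. By induction on $|V|$, the cumulant $\kappa_V$ is then the free cumulant of the corresponding generators. On all other sets both cumulants vanish. Summing over the partitions which are non-crossing for $\prec$ gives \eqref{unfold}.

The $(p,p')$ entry of $X(1-tX)^{-1}=X+XtX+\cdots$ is
\[
\sum_{p=p_1<\dots<p_n=p'}t_{p_1p_2}\cdots t_{p_{n-1}p_n}X_{p_1p_1}\cdots X_{p_np_n},
\]
and similarly for $Y$. Apply \eqref{unfold} with $P_j=P$ on a chain in $I$, $P_j=Q$ on a chain in $J$, and $P_j=1$ elsewhere. Comparison with Lemma~\ref{lem1.1}\,a) gives the formula for $H^{11}_{a,b}$. Using only one chain we get
\[
\langle X(1-tX)^{-1},1\rangle=m_a(t)\otimes1,\qquad \langle1,Y(1-sY)^{-1}\rangle=1\otimes m_b(s).
\]
The other three formulas now follow from $(1-tX)^{-1}=1+tX(1-tX)^{-1}$ and its analogue for $Y$.
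\end{proof}

\subsection{}
A \emph{reduced word} is a product of centered elements taken alternately from $\F_1$ and $\F_2$. Let $\F(k)$ be the span of $1$ and of the reduced words whose first factor is not taken from $\F_k$.

\begin{lemma}\label{lem2.2}
Let $G,F\in M_I(\F)$ and $G',F'\in M_J(\F)$. If $G,G'$ have entries in $\F_k$ and $F,F'$ have entries in $\F(k)$, then
\[
\langle GF,G'F'\rangle=\langle G,G'\rangle\langle F,F'\rangle .
\]
In particular $\tau(GF)=\tau(G)\tau(F)$.
\end{lemma}

\begin{proof}
It suffices to prove $\langle gu,g'u'\rangle=\langle g,g'\rangle\langle u,u'\rangle$ when each of $u,u'\in\F(k)$ is $1$ or a reduced word, and each of $g,g'\in\F_k$ is $1$ or centered. By freeness (\cite{NS}, Lemma~5.18), two reduced words pair to $0$ unless they have the same sequence of indices, in which case
\[
\langle u_1\cdots u_n,u'_1\cdots u'_n\rangle=\prod_i\langle u_i,u'_i\rangle .
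\]
This proves the assertion if both $g$ and $g'$ are centered. If exactly one is centered, both sides vanish. The case $g=g'=1$ is trivial.
\end{proof}

\subsection{}
The next lemma is a matrix form of Haagerup's expansion \cite{H}. Given strictly upper triangular $t_1,t_2\in M_I(\C)$, put
\begin{equation}\label{center}
U_k=(1-t_kX_k)^{-1},\qquad \beta_k=\beta_{a_k}(t_k),\qquad u_k=(X_k-\beta_k)U_k .
\end{equation}
Then $\tau(u_k)=m_{a_k}(t_k)-\beta_kh_{a_k}(t_k)=0$. So $u_k$ is an upper triangular matrix with centered entries in $\F_k$.

\begin{lemma}\label{lem2.3}
Let $t_k=\omega_k(t)$ and $U=(1-tX_1X_2)^{-1}$. There are matrices $F_k$ with entries in $\F(k)$ such that
\[
U=U_2F_2,\qquad X_2U=U_1F_1 .
\]
Moreover $h_{a_1a_2}=h_{a_1}\circ\omega_1=h_{a_2}\circ\omega_2$.
\end{lemma}

\begin{proof}
Define $F_1,F_2$ by the two equalities. By \eqref{sub}, $t_1=\beta_2t$ and $t_2=t\beta_1$. Since $U=1+tX_1X_2U$, we get
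\begin{align*}
F_2&=U-t\beta_1X_2U=1+t(X_1-\beta_1)X_2U=1+tu_1F_1,\\
F_1&=X_2U-\beta_2tX_1X_2U=\beta_2+(X_2-\beta_2)U=\beta_2+u_2F_2 .
\end{align*}
The matrix $tu_1u_2$ is nilpotent, so $F_2=\sum_{n\ge0}(tu_1u_2)^n(1+tu_1\beta_2)$. Thus $F_2$ has entries in $\F(2)$ and $\tau(F_2)=1$. It follows that $F_1=\beta_2+u_2F_2$ has entries in $\F(1)$.

By Lemmas~\ref{lem2.1} and \ref{lem2.2}, $h_{a_1a_2}(t)=\tau(U)=\tau(U_2)=h_{a_2}(\omega_2(t))$. As $t$ can be nilpotent of any order, this is an identity of series. Finally \eqref{sub} gives $\omega_1\beta_{a_1}(\omega_1)=\omega_2\beta_{a_2}(\omega_2)$, that is, $h_{a_1}\circ\omega_1=h_{a_2}\circ\omega_2$.
\end{proof}

The same argument applies to the right face. With $s_k=\omega'_k(s)$, $V_k=(1-s_kY_k)^{-1}$ and $V=(1-sY_1Y_2)^{-1}$, it gives matrices $F'_k$ with entries in $\F(k)$ such that
\begin{equation}\label{right}
V=V_2F'_2,\qquad Y_2V=V_1F'_1 .
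\end{equation}

\subsection{Proof of Theorem~\ref{thmPhi}.}
Write
\[
H^{ij}=H^{ij}_{a_1a_2,b_1b_2}(t,s),\qquad H^{ij}_k=H^{ij}_{a_k,b_k}(t_k,s_k),\qquad C_k=\langle F_k,F'_k\rangle .
\]
By Lemma~\ref{lem2.1}, $H^{ij}_k=\langle X_k^iU_k,Y_k^jV_k\rangle$. The three lemmas and \eqref{right} give
\begin{align*}
H^{00}&=\langle U,V\rangle=H^{00}_2C_2,\\
H^{11}_2C_2&=\langle X_2U,Y_2V\rangle=H^{00}_1C_1,\\
H^{11}&=\langle X_1X_2U,Y_1Y_2V\rangle=H^{11}_1C_1 .
\end{align*}
The middle line evaluates one pairing in two ways, using $X_2U=X_2U_2F_2=U_1F_1$ and its analogue for $Y_2V$. The $H^{00}_k$ are invertible, so we can eliminate $C_1$ and $C_2$:
\[
H^{11}=H^{11}_1(H^{00}_1)^{-1}\,H^{11}_2(H^{00}_2)^{-1}\,H^{00}.
\]
Hence the two sides of the formula in the theorem have the same value for all $\chi,t,s$. By Lemma~\ref{lem1.1}\,b) they are equal.\qed

\subsection{Proof of Theorem~\ref{thmS}.}
The last assertion of Lemma~\ref{lem2.3} gives $\omega_k\circ\X_{a_1a_2}=\X_{a_k}$, and likewise $\omega'_k\circ\X_{b_1b_2}=\X_{b_k}$. Substituting $\X_{a_1a_2}(Z)$ and $\X_{b_1b_2}(W)$ in Theorem~\ref{thmPhi} proves a).

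A distribution consists of two marginals and an arbitrary element $\Psi_{a,b}\in\D$. Marginals with non-zero means correspond bijectively to invertible series $S_a,S_b$. For fixed marginals, $\Psi_{a,b}\mapsto\Phi_{a,b}$ is a bijection of $\D$ by \eqref{inv}, and $\Phi_{a,b}\mapsto\bS_{a,b}$ is an automorphism. With a) and the multiplicativity of the one-variable $S$-transform, this proves b).\qed

\section{The full bi-free $T$-transform $\bT_{a,b}$ of a two-faced pair}

\subsection{}
For $\boxplus\boxtimes$ we use another quotient of the same moment series.

\begin{definition}
Let $\Theta_{a,b}=H^{01}_{a,b}(H^{00}_{a,b})^{-1}$. If $\varphi(b)\ne0$, the \emph{full bi-free $T$-transform} of $(a,b)$ is
\[
\bT_{a,b}=\Theta_{a,b}(\Y_a(Z),\X_b(W))\in\D .
\]
\end{definition}

From $WH^{01}_{a,b}=H^{00}_{a,b}-h_a(Z)$ we get $\bT_{a,b}(z,w,1)=T_{a,b}(z,w)/S_b(w)$, where $T_{a,b}$ is the partial transform of \cite{V3}. The additive counterpart of \eqref{sub} defines $\sigma_1,\sigma_2\in z\C[[z]]$ by
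\[
\sigma_1=\frac{z}{1-z\beta_{a_2}(\sigma_2)},\qquad \sigma_2=\frac{z}{1-z\beta_{a_1}(\sigma_1)} .
\]

\begin{theorem}\label{thmT}
\begin{itemize}
\item[a)] For arbitrary bi-free pairs $(a_1,b_1)$ and $(a_2,b_2)$,
\[
\Theta_{a_1+a_2,b_1b_2}=\Theta_{a_1,b_1}(\sigma_1(Z),\omega'_1(W))\,\Theta_{a_2,b_2}(\sigma_2(Z),\omega'_2(W)).
\]
\item[b)] If also $\varphi(b_1)\ne0$ and $\varphi(b_2)\ne0$, then
\[
\bT_{a_1+a_2,b_1b_2}=\bT_{a_1,b_1}\bT_{a_2,b_2}.
\]
\item[c)] The map $\mu_{a,b}\mapsto(R_a,\bT_{a,b})$ is a bijection from the distributions with $\varphi(b)\ne0$ onto $\C[[z]]\times(\C[[W]]^\times+Z\D)$.
\end{itemize}
\end{theorem}

\subsection{}
We keep the model of \ref{sec2.2} and the notation \eqref{center}. Only the left face needs a new lemma.

\begin{lemma}\label{lem3.1}
Let $t_k=\sigma_k(t)$ and $U=(1-t(X_1+X_2))^{-1}$. Then $U=U_1F_1=U_2F_2$, where $F_k$ has entries in $\F(k)$. Moreover
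\[
zh_{a_1+a_2}(z)=\sigma_k(z)h_{a_k}(\sigma_k(z)),\qquad k=1,2.
\]
\end{lemma}

\begin{proof}
Put $\gamma_1=(1-t\beta_2)^{-1}$ and $\gamma_2=(1-t\beta_1)^{-1}$, so that $t_k=\gamma_kt$. Then
\[
1-t_1X_1=\gamma_1\big(U^{-1}+t(X_2-\beta_2)\big),
\]
and symmetrically for $1-t_2X_2$. Hence the matrices $F_k=(1-t_kX_k)U$ satisfy
\[
F_1=\gamma_1+t_1u_2F_2,\qquad F_2=\gamma_2+t_2u_1F_1 .
\]
The iteration of these equations terminates by nilpotency. It shows that $F_k$ has entries in $\F(k)$ and that $\tau(F_k)=\gamma_k$. So $h_{a_1+a_2}(t)=\tau(U)=h_{a_k}(t_k)\gamma_k$, and multiplying by $t$ gives the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thmT}.}
Let $H^{ij}$ now refer to $(a_1+a_2,b_1b_2)$, and define $H^{ij}_k$ and $C_k$ as before. Lemmas~\ref{lem2.1}, \ref{lem2.2}, \ref{lem3.1} and \eqref{right} give
\[
H^{00}=H^{00}_2C_2,\qquad H^{01}_2C_2=\langle U,Y_2V\rangle=H^{00}_1C_1,\qquad H^{01}=H^{01}_1C_1 .
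\]
Eliminating $C_1,C_2$ and applying Lemma~\ref{lem1.1}\,b) proves a). By Lemma~\ref{lem3.1} we have $\sigma_k\circ\Y_{a_1+a_2}=\Y_{a_k}$, so b) follows by substitution.

For c), put $P=\Psi_{a,b}-m_a(Z)m_b(W)$. The definitions give
\[
H^{00}_{a,b}=h_a(Z)h_b(W)+ZWP,\qquad H^{01}_{a,b}-\beta_b(W)H^{00}_{a,b}=Zh_b(W)^{-1}P .
\]
Therefore
\[
\Theta_{a,b}=\beta_b(W)+Zh_b(W)^{-1}P\big(h_a(Z)h_b(W)+ZWP\big)^{-1}.
\]
We have $\beta_b\circ\X_b=1/S_b$, and $\Y_a(z)/z$ is an invertible series. Hence
\begin{equation}\label{Tform}
\bT_{a,b}=S_b(W)^{-1}+ZD,
\end{equation}
where, for fixed marginals, $\Psi_{a,b}\mapsto D$ is a bijection of $\D$ by \eqref{inv}. Conversely, $\bT_{a,b}$ determines $S_b$ by evaluation at $(0,w,1)$, and it then determines $D$ by Lemma~\ref{lem1.1}\,c). Since $R_a$ parametrizes the left marginal, c) follows.\qed

\section{The partial bi-free transforms for $n$ bands}

\subsection{}
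Fix $n\ge2$. Label the indices $1,2,3,\dots$ alternately left and right, starting with either label. On a space with basis $v_1,\dots,v_{n-1}$ put
\[
Zv_j=z_iv_j,\qquad Wv_j=z_{i'}v_j,
\]
where $i$ is the left and $i'$ the right element of $\{j,j+1\}$. Let $\xi_j=v_j-v_{j-1}$, with $v_0=0$. Put $e\xi_j=\xi_j$ if $j$ is left and $e\xi_j=0$ if $j$ is right.

We have $Z\xi_j=z_j\xi_j$ for left $j$ and $W\xi_j=z_j\xi_j$ for right $j$, so this triple is admissible. According to the label of the index $1$, we get two homomorphisms
\[
\rho_n^l,\ \rho_n^r:\D\to M_{n-1}(\C[[z_1,\dots,z_n]]).
\]
Matrices are written in the basis $(\xi_j)$, in which they are upper triangular.

\begin{definition}
The \emph{$n$-bands partial $S$-transforms} of $(a,b)$ are $\rho_n^l(\bS_{a,b})$ and $\rho_n^r(\bS_{a,b})$. The \emph{$n$-bands partial $T$-transforms} are $\rho_n^l(\bT_{a,b})$ and $\rho_n^r(\bT_{a,b})$.
\end{definition}

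For $n=2$, the map $\rho_2^l$ is evaluation at $(z_1,z_2,1)$, which is the case of \cite{V3}.

\begin{theorem}\label{thmn}
Consider $\boxtimes\boxtimes$ on the distributions with non-zero means, or $\boxplus\boxtimes$ on those with $\varphi(b)\ne0$.
\begin{itemize}
\item[a)] The two corresponding $n$-bands transforms are multiplicative. They depend only on the moments with at most $n$ bands, and together with the marginals they determine these moments.
\item[b)] The size $n-1$ is the least possible. Precisely, for $n\ge3$ there are distributions $\mu,\nu$ with the same marginals, differing in a moment with at most $n$ bands, which have the following property. If $\pi$ is a multiplicative map into the $d\times d$ matrices over any field, $d\le n-2$, and $\pi$ depends only on the moments with at most $n$ bands, then $\pi(\mu)=\pi(\nu)$.
\end{itemize}
\end{theorem}

Part b) assumes no continuity. It covers matrices of power series or of holomorphic germs, since these rings embed in fields.

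\subsection{}
Let $\mathcal I_n=\ker\rho_n^l\cap\ker\rho_n^r$.

\begin{lemma}\label{lem4.1}
A series $\sum d_\alpha[\alpha]$ lies in $\mathcal I_n$ if and only if $d_\alpha=0$ for all $\alpha$ with at most $n$ bands.
\end{lemma}

\begin{proof}
Let $\rho$ be either homomorphism. Write $(Z_j,e_j)$ for $(Z,e)$ if $j$ is left and for $(W,f)$ if $j$ is right. For $j\le n-2$ we have $Z_j\xi_{j+1}=z_{j+2}\xi_{j+1}+(z_{j+2}-z_j)v_j$, and $v_j=\xi_1+\dots+\xi_j$. Thus, whenever the entries exist,
\begin{equation}\label{entries}
\rho(Z_j)_{jj}=z_j,\qquad \rho(Z_{j+1})_{jj}=z_{j+1},\qquad \rho(Z_j)_{j,j+1}=z_{j+2}-z_j .
\end{equation}
Let $\alpha$ have $k$ bands, of lengths $p_1,\dots,p_k$. If its first letter agrees with the label of $1$, then
\[
[\alpha]=\prod_{j=1}^{k-2}\Big((e_jZ_j)^{p_j-1}\,e_jZ_je_{j+1}\Big)\cdot(e_{k-1}Z_{k-1})^{p_{k-1}-1}e_{k-1}Z_k^{p_k-1}.
\]
Otherwise the same formula holds with the faces exchanged, and the first row of $\rho([\alpha])$ is zero.

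Since $\rho(e)$ is diagonal, $\rho(eZf)$ and $\rho(fWe)$ are strictly upper triangular. So $\rho([\alpha])_{ij}=0$ for $j-i<k-2$. In particular $\rho([\alpha])=0$ if $k>n$, which proves the ``if'' part.

If $k\le n$ and the first letter agrees with the label of $1$, then \eqref{entries} gives
\[
\rho([\alpha])_{1,k-1}=\prod_{j=1}^{k-2}(z_{j+2}-z_j)\prod_{j=1}^kz_j^{p_j-1}.
\]
For fixed $k$ these are distinct monomials times one non-zero polynomial. Now suppose that the least number $k$ of bands of a word with $d_\alpha\ne0$ is at most $n$. Words with more bands do not contribute to the $(1,k-1)$ entry. So this entry of $\rho(\sum d_\alpha[\alpha])$ is non-zero for one of the two choices of $\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmn}.}
a) Multiplicativity follows from Theorems~\ref{thmS} and \ref{thmT}. By Lemma~\ref{lem4.1}, the mixed moments with at most $n$ bands are equivalent to the class of $\Psi_{a,b}$ in $\D/\mathcal I_n$.

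The ideal $\mathcal I_n$ is stable under substitutions. Indeed $\rho(D(g(Z),g'(W)))$ is obtained from $\rho(D)$ by applying $g$ to the left variables $z_j$ and $g'$ to the right ones. The bijection \eqref{inv} also passes to the quotient. So, for fixed marginals, the classes of $\Psi_{a,b}$ and $\bS_{a,b}$ determine each other.

The same holds for $\Psi_{a,b}$ and the series $D$ in \eqref{Tform}. Finally, $ZD'\in\mathcal I_n$ if and only if $D'\in\mathcal I_n$, because $\det\rho(Z)\ne0$. This proves the assertion for $\bT_{a,b}$.

b) The set $W\C[[W]]+Z\D$ is a closed non-unital subalgebra of $\D$ without terms of degree $0$. By the binomial series, $G=1+W\C[[W]]+Z\D$ is therefore a divisible group. We regard $G$ as a group of distributions. For $\boxtimes\boxtimes$ take $S_a=S_b=1$ and $\bS_{a,b}\in G$. For $\boxplus\boxtimes$ take $R_a=0$ and $\bT_{a,b}\in G$.

Let $\pi$ be as in the statement. Restricting to the range of the idempotent $\pi(1)$ and extending scalars, we may assume that $\pi$ represents $G$ in $GL_d$ over an algebraically closed field. An element of $G\cap(1+\mathcal I_n)$ has the same marginals as $1$. For $\boxplus\boxtimes$ this is seen by evaluating at $(0,w,1)$. By a), such an element lies in the kernel of $\pi$. Hence $\pi(G)$ is a quotient of the triangular group $(\rho_n^l\oplus\rho_n^r)(G)$ and is solvable.

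The Zariski closure of $\pi(G)$ is solvable. It is also connected, since a divisible group has no non-trivial finite quotient. By the Lie--Kolchin theorem (\cite{Hu}, 17.6), it is upper triangular in some basis. So $\pi$ maps the commutator subgroup $G'$ into the unitriangular group. Consequently $\pi$ is trivial on every iterated commutator of $d$ or more elements of $G'$.

We now construct an iterated commutator of $n-2$ elements of $G'$ on which $\rho_n^l$ is not trivial. Write $\{u,v\}=uvu^{-1}v^{-1}=1+(uv-vu)u^{-1}v^{-1}$ and put
\begin{align*}
g_1&=\{1+Ze,1+Zf\}=1+Z\cdot eZf\cdot(1+Ze)^{-1}(1+Zf)^{-1},\\
g_2&=\{1+Zf,1+W\}=1+Z\cdot fWe\cdot(1+Zf)^{-1}(1+W)^{-1}.
\end{align*}
The matrices $\rho_n^l(g_1)$ and $\rho_n^l(g_2)$ are unitriangular. Let $x$ and $y$ be their parts on the first superdiagonal. By \eqref{entries}, $x_{j,j+1}\ne0$ exactly for odd $j$, and $y_{j,j+1}\ne0$ exactly for even $j$. In particular $x^2=y^2=0$.

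Let $\mu_1=g_1$. Let $\mu_{k+1}=\{\mu_k,g_2\}$ for odd $k$ and $\mu_{k+1}=\{\mu_k,g_1\}$ for even $k$. By induction, $\rho_n^l(\mu_k)-1$ vanishes below the $k$-th superdiagonal, and its part on that superdiagonal is
\[
2^j(xy)^jx\quad(k=2j+1),\qquad 2^{j-1}\big((xy)^j-(yx)^j\big)\quad(k=2j).
\]
So the $(1,n-1)$ entry of $\rho_n^l(\mu_{n-2})$ is non-zero.

Take $\mu=\mu_{n-2}$ and $\nu=1$. They have the same marginals, since $\mu$ is a commutator and the marginal convolutions are commutative. By a) they differ in a moment with at most $n$ bands. Since $d\le n-2$, we have $\pi(\mu)=\pi(\nu)$.\qed

\section{Concluding remarks}

\subsection{Convergence}
Let $\A$ be a Banach algebra and $\varphi$ continuous. Let $\rho$ be $\rho_n^l$ or $\rho_n^r$, and put $c_j=a$ for left $j$ and $c_j=b$ for right $j$. Under $\rho$, the matrices inverted in \eqref{res} are triangular, with diagonal entries of the form $1-z_jc_j$. So \eqref{res} defines $\rho(H^{ij}_{a,b})$ as holomorphic functions wherever all $1-z_jc_j$ are invertible. Since $\rho(H^{00}_{a,b})=1$ at the origin, the $n$-bands transforms are holomorphic near $0\in\C^n$, and the product formulas hold there.

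\subsection{Commuting and non-commuting faces}
The sum of the $[\alpha]$ over the words with $p\ge1$ letters $l$ and $q\ge1$ letters $r$ is $Z^{p-1}W^{q-1}$. This is seen from the corner entries in the proof of Lemma~\ref{lem1.1}. So if $a$ and $b$ commute, $\Psi_{a,b}$ does not involve $e$, and
\[
\bS_{a,b}=S_{a,b}(Z,W)\,S_a(Z)^{-1}S_b(W)^{-1}.
\]

For general pairs $\boxtimes\boxtimes$ is not commutative. Assume that all means are $1$. The constant term of $\bS_{a,b}$ is $\varphi(ab)e+\varphi(ba)f$, and the coefficient of $[lrl]=eZf$ is $\varphi(aba)-\varphi(ab)$. For $(a,b)=(a_1a_2,b_1b_2)$, Theorem~\ref{thmS} gives
\[
\varphi(aba)=\varphi(a_1b_1)\varphi(a_2b_2a_2)+\varphi(a_1b_1a_1)\varphi(b_2a_2)-\varphi(a_1b_1)\varphi(b_2a_2),
\]
which is not symmetric in the two pairs.

\subsection{The opposite product}
A third quotient extends the opposite transform of \cite{HW} and \cite{S3} to all moments. For non-zero means put
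\[
\bS^{\rm op}_{a,b}=\big(H^{10}_{a,b}(H^{01}_{a,b})^{-1}\big)(\X_a(Z),\X_b(W)).
\]

\begin{proposition}
Under the assumptions of Theorem~\ref{thmS}\,a),
\[
\bS^{\rm op}_{a_1a_2,b_2b_1}=\bS^{\rm op}_{a_1,b_1}\bS^{\rm op}_{a_2,b_2}.
\]
Moreover, $\bS^{\rm op}_{a,b}$ and the marginals determine the distribution of $(a,b)$.
\end{proposition}

\begin{proof}
For $V=(1-sY_2Y_1)^{-1}$, the relations \eqref{right} become $V=V_1F'_1$ and $Y_1V=V_2F'_2$. With $U$ as in Lemma~\ref{lem2.3} we obtain
\[
H^{01}=H^{01}_2C_2,\qquad H^{10}_2C_2=\langle X_2U,Y_1V\rangle=H^{01}_1C_1,\qquad H^{10}=H^{10}_1C_1 .
\]
The $H^{01}_k$ are invertible because $\varphi(b_k)\ne0$, and the product formula follows as in section~2.

By definition, $\bS^{\rm op}_{a,b}$ and the marginals determine
\[
\big(\X_b(W)-\bS^{\rm op}_{a,b}\X_a(Z)\big)\,\Psi_{a,b}(\X_a(Z),\X_b(W)).
\]
The first factor has lowest term $(W-Z)/\varphi(b)$. If $D\ne0$ is homogeneous, the part of $(W-Z)D$ of highest degree in $Z$ is non-zero by Lemma~\ref{lem1.1}\,c). So the first factor can be cancelled.
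\end{proof}

\subsection{Unitaries and their $*$-distributions}
Moments with negative powers of unitaries require the formula also near infinity. For commuting unitaries this was done in \cite{HW}. For free unitaries with non-zero means, the series $\omega_k,\omega'_k$ extend to holomorphic self-maps of the unit disc (\cite{B}). We extend them to the exterior by $\omega(z)=1/\overline{\omega(1/\bar z)}$. The functions $\beta_{a_k},\beta_{b_k}$ have the same reflection symmetry, so \eqref{sub} also holds near $\infty$.

\begin{proposition}
Let $a_k,b_k$ be unitaries in a $C^*$-probability space such that the pairs of faces $(C^*(a_k),C^*(b_k))$, $k=1,2$, are bi-free. Assume that $\varphi(a_k)$, $\varphi(b_k)$, $\varphi(a_kb_k)$ and $\varphi(b_ka_k)$ are non-zero. Then the images of the formula of Theorem~\ref{thmPhi} under $\rho_n^l$ and $\rho_n^r$ hold on all of $(\C\setminus{\mathbb T})^n$ as identities of meromorphic functions. These identities, for $n\ge2$, and the marginals determine the joint $*$-distribution of $(a_1a_2,b_1b_2)$.
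\end{proposition}

\begin{proof}
Let $\rho$ be either homomorphism. The diagonal entries of $\rho(H^{00}_{a,b})$ are $\varphi((1-z_jc_j)^{-1}(1-z_{j+1}c_{j+1})^{-1})$. Up to sign, their leading coefficients at the points of $\{0,\infty\}^2$ are $1$, $\varphi(c_j^*)$, $\varphi(c_{j+1}^*)$ and $\varphi(c_j^*c_{j+1}^*)$. These are non-zero for the two given pairs. They are non-zero for the product pair as well, since the means are multiplicative, and so are $\varphi(ab)$ and $\varphi(ba)$ by the constant term of Theorem~\ref{thmPhi}. So it suffices to prove the formula, multiplied by the three determinants, near each point of $\{0,\infty\}^n$.

Realize the unitaries as left and right operators on a free product of Hilbert spaces (\cite{V1}), and choose bounded logarithms on the factors. This gives bi-free pairs $(a_k^\varepsilon,b_k^\varepsilon)$ which are entire in $\varepsilon\in\C$. As $\varepsilon\to0$, their functions $\beta$ tend to $1$ uniformly on $\{|z-1|\ge1/4\}\cup\{\infty\}$. Write \eqref{sub} for $\theta_k=\omega_k/z$:
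\[
\theta_1=\beta_{a_2^\varepsilon}(z\theta_2),\qquad \theta_2=\beta_{a_1^\varepsilon}(z\theta_1).
\]
For small $\varepsilon$, the implicit function theorem gives a holomorphic solution close to $1$ on $\Omega=\{|z-1|>1/2\}\cup\{\infty\}$. The same holds for the right face. Since $\Omega^n$ is connected, for small $\varepsilon$ the formula continues from the origin to every point of $\{0,\infty\}^n$.

At such a point expand both sides in Laurent series, in which the poles have finite order. The expansions of the $\theta_k$ are determined recursively by the displayed system. Hence every coefficient is a polynomial in moments, which are entire in $\varepsilon$, and in $1/\varphi(a_k^{-\varepsilon})$ and $1/\varphi(b_k^{-\varepsilon})$. The coefficients are thus meromorphic in $\varepsilon$ and regular at $\varepsilon=1$. Their equality for small $\varepsilon$ implies their equality at $\varepsilon=1$.

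For the last assertion let $(a,b)=(a_1a_2,b_1b_2)$. We have
\[
\det\rho(1-\Phi_{a,b}ZW)=\frac{\det\rho(h_a(Z)+h_b(W)-1)}{\det\rho(H^{00}_{a,b})}.
\]
This vanishes identically on no component, because $h_a$ is non-constant on both sides of ${\mathbb T}$. So \eqref{inv} recovers $\rho(\Psi_{a,b})$. Expanding the triangular inverses in \eqref{res} and using \eqref{entries}, we find that its $(1,n-1)$ entry is
\[
\prod_{j=1}^{n-2}(z_{j+2}-z_j)\ \varphi\big(c_1(1-z_1c_1)^{-1}\cdots c_n(1-z_nc_n)^{-1}\big)
\]
plus terms with fewer than $n$ bands. By induction on $n$, the expansions at the points of $\{0,\infty\}^n$ give $\varphi(c_1^{p_1}\cdots c_n^{p_n})$ for all integers $p_1,\dots,p_n$.
\end{proof}

\end{document}
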